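\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{On the reduction modulo $p$ of Katz $p$-adic $L$ functions attached to imaginary quadratic fields}
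\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Gillard, Schneps and Oukhaba--Vigui\'e, the power series of a one-variable Katz $p$-adic $L$ function has at least one unit coefficient. For every split prime $p$, we prove that all but finitely many of its coefficients are units. We also prove that the $\mu$-invariant remains zero when the character is replaced by any continuous function of norm one. Both results come from a linear independence theorem modulo $p$ for the partial zeta series of all imaginary quadratic fields in which $p$ splits.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020): 11R23, 11G16, 11S40, 11S80}}

\medskip
\noindent{\small\textbf{Key words: $p$-adic $L$ functions, $\mu$-invariant, elliptic units, linear independence, Weil pairing}}

\section{Introduction}

Consider an imaginary quadratic field $k$ and a prime $p=\fp\bar\fp$ split in $k$. The primes $2$ and $3$ are allowed. Let $k_\infty$ be the $\Z_p$-extension of $k$ in which only $\fp$ ramifies. For an integral ideal $\ff\neq(1)$ prime to $\fp$, put $\cG:=\Gal(k(\ff\fp^\infty)/k)$. A topological generator of $\Gal(k_\infty/k)$ determines a surjection $\alpha:\cG\to\Z_p$. Let $\mu^{\ff}$ be the Katz measure on $\cG$, normalized as in \cite[\S6.1]{OV}. To a continuous function $\phi:\cG\to\C_p$ we attach the power series
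\[
G(\phi,X):=\int_{\cG}\phi(\sigma)(1+X)^{\alpha(\sigma)}\,d\mu^{\ff}(\sigma).
\]
When $\phi$ is a character, this is a branch of the Katz $p$-adic $L$ function. The $\mu$-invariant of a power series is the infimum of the valuations of its coefficients.

\begin{theo}[Gillard \cite{G85,G87} and, for class number one, Schneps \cite{Sch} if $p\geq5$; Oukhaba--Vigui\'e \cite{OV} for all $p$]\label{old}
If $\chi$ is a character of finite order, then $\mu(G(\chi,X))=0$.
\end{theo}

This is the analytic form of the main theorem of \cite{OV}. Through the class number formula it gives $\mu=0$ for the $\fp$-ramified Iwasawa module $X_\infty$ of $Kk_\infty$, for every finite abelian extension $K/k$. Cri\c{s}an and M\"uller \cite{CM} gave another proof and passed to $p$-extensions of such fields. Anticyclotomic and several-variable analogues are due to Hida \cite{Hi}, Hsieh \cite{Hs} and Burungale--Hsieh \cite{BH}.

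Theorem \ref{old} concerns characters only, and it provides a single unit coefficient. We remove both limitations.

\begin{theo}\label{main}
Let $p$ be any prime split in $k$, and let $\phi:\cG\to\C_p$ be continuous.
\begin{enumerate}
\item We have $\mu(G(\phi,X))=\min_{\sigma\in\cG}\ord\,\phi(\sigma)$. Thus $\phi\mapsto G(\phi,X)$ is an isometry.
\item If all the values of $\phi$ are units, for instance if $\phi$ is a character, then all but finitely many coefficients of $G(\phi,X)$ are units.
\item Under the same hypothesis there is $t_0$ such that $\int_{\alpha^{-1}(a+p^t\Z_p)}\phi\,d\mu^{\ff}$ is a unit for every $a\in\Z_p$ and every $t\geq t_0$.
\end{enumerate}
\end{theo}

Behind this lies an independence statement. Let $\F$ be the residue field of $\C_p$. Let $\cP\subset\F((X))$ be the field of \emph{pseudo-rational functions}, generated over $\F$ by the $(1+X)^a$ with $a\in\Z_p$. It contains $\F(X)$. We view a ray class $C$ modulo $\ff\fp^n$ as an open subset of $\cG$, and we write $Z_C\in\F[[X]]$ for the reduction of the partial zeta series $G(\mathbf 1_C,X)$.

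\begin{theo}\label{indep}
Let $k_1,\dots,k_m$ be distinct imaginary quadratic fields in which $p$ splits. For each $j$ fix $\fp_j$, $\ff_j$ and $\alpha_j$ as above, and let $n\geq0$. Then the series
\[
Z_C\bigl((1+X)^s-1\bigr),
\]
where $C$ runs through the ray classes of $k_j$ modulo $\ff_j\fp_j^n$ $(1\leq j\leq m)$ and $s$ runs through $\Z_p\setminus\{0\}$, are linearly independent over $\cP$. Every nontrivial $\cP$-linear combination of them is transcendental over $\F_p((X))$.
\end{theo}

The closest earlier results that we know concern Kubota--Leopoldt series. Continuing work of Sinnott \cite{S87}, Angl\`es \cite{An} showed that their reductions are not pseudo-rational. Angl\`es and Ranieri \cite{AR} then proved their linear independence over $\cP$, for odd $p$ and without substitutions.

\medskip
\noindent Our proof has three ingredients.\par
1) The residues of the logarithmic derivatives of Robert functions (section \ref{robert}).\par
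2) A formula for the mass of a small ball in terms of \'etale $p$-power torsion points in characteristic $p$ (section \ref{masses}). It lets us apply Sinnott's comparison of poles \cite{S84} after a nonlinear change of variable (section \ref{change}). It was suggested by the Poincar\'e bundle description of the Katz measure in \cite{BK}.\par
3) The fact that Frobenius acts on the values of the measure by a translation, which is familiar from \cite{Ya,dS}.

\noindent Theorem \ref{old} is not used, and is recovered as a special case.

We should say what is not proved. Our theorems concern the $L$ functions themselves, with their $p$-adic period, and not only the ideals they generate. In particular, part 2 of Theorem \ref{main} and the transcendence assertion depend on this normalization. We obtain no new Iwasawa module with $\mu=0$. We do not treat general non-abelian $K/k$, nor the other $\Z_p$-extensions of $k$. For the cyclotomic one, see the recent work of He and Yan \cite{HY} on modular forms at $p=2,3$. Finally, one may ask whether the series of Theorem \ref{indep} are algebraically independent over $\cP$. We could not decide this.

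\section{Notations and conventions}

We fix embeddings of $\overline\Q$ in $\C$ and in $\C_p$. Each field $k$ then becomes a subfield of $\Q_p$, and $\fp$ always denotes the prime induced by this inclusion. We normalize the valuation by $\ord(p)=1$, and $\mathbf O$ is the valuation ring of $\C_p$. The Artin symbol in $\cG$ of an ideal $\fa$ is $\sigma_\fa$. The group $\cG$ acts on measures on $\cG$ by translation. For $a\in\Z_p$ we put $[a]:=(1+X)^a-1$.

The \emph{transform} of a measure $m$ on $\Z_p$ with values in $\mathbf O$ or $\F$ is $\widehat m:=\int(1+X)^x\,dm(x)$. Every power series is the transform of a unique measure. The image of $m$ under multiplication by $a$ has transform $\widehat m\circ[a]$. The measure $x\,dm(x)$ has transform $\partial\widehat m$, where $\partial:=(1+X)\,d/dX$. In characteristic zero, the restriction of $m$ to $\Z_p^\times$ has transform $\widehat m^{\,*}$, where
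\[
g^*(X):=g(X)-\frac1p\sum_{\zeta^p=1}g\bigl(\zeta(1+X)-1\bigr).
\]
Let $q$ be a power of $p$. Modulo $p$, the binomial coefficient $\binom{a-1}{q-1}$ is $1$ if $a\in q\Z_p$ and $0$ otherwise. So, for an $\F$-valued measure,
\begin{equation}\label{lucas}
m(x+q\Z_p)=\mathrm{Res}_{X=0}\Bigl(X^{-q}(1+X)^{-x}\,\widehat m(X)\,\frac{dX}{1+X}\Bigr).
\end{equation}

Let $E$ be an elliptic curve over $\F$, with origin $O$. All points of $E(\F)$ are torsion. We write $\Fr_q:E\to E^{(q)}$ for the Frobenius isogeny. A rational function $h$ on $E$ has a conjugate $h^{(q)}$ on $E^{(q)}$, and $h(T)^q=h^{(q)}(\Fr_qT)$. We use the Weil pairing in the following form, which holds for inseparable isogenies too \cite[\S2.8]{KM}.
\begin{itemize}
\item[(W)] Let $\lambda:E\to E'$ be an isogeny, with dual $\hat\lambda$. For $P\in(\ker\hat\lambda)(\F)$ the divisor $\lambda^*((P)-(O))$ is principal. Translation by the group scheme $\ker\lambda$ acts on a function with this divisor through a character. This defines an isomorphism $(\ker\hat\lambda)(\F)\simeq\mathrm{Hom}(\ker\lambda,\mathbb G_m)$.
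\end{itemize}

A \emph{trivialized curve} is an ordinary elliptic curve $E/\F$ with an isomorphism of formal groups $\iota:\Gm\to\widehat E$. Through $\iota$ we regard $X$ as a formal parameter at $O$. We let $\omega$ be the invariant differential such that $\iota^*\omega=dX/(1+X)$. Let $\cR(E)$ be the space of rational functions on $E$ which are regular at $O$ and have only simple poles. For $R\in\cR(E)$, the \emph{elliptic measure} $m_R$ is the measure with transform $R\circ\iota$.

\section{Robert functions modulo $p$}\label{robert}

In this section $n\geq2$, and $1$ is the only root of unity of $k$ congruent to $1$ modulo $\ff$. Put $U:=1+p^n\Z_p$ and $\cI:=\Gal(k(\ff\fp^\infty)/k(\ff))$. We need the following facts from the construction of $\mu^\ff$. They are proved for all $p$ in \cite[\S\S3, 4 and 6]{OV}, following \cite[Chapter II, \S4]{dS}.

\begin{itemize}
\item[(K1)] There is a lattice $L=\Omega\ff$ such that $\C/L$ has a model over $k(\ff)$ with good ordinary reduction $E$ at the chosen place. Reduction identifies its torsion points of order prime to $\fp$ with $E(\F)$. There is an isomorphism $\eta$ over $\mathbf O$ from $\Gm$ to its formal group, and $\beta\circ\eta=\eta\circ[\beta]$ for $\beta\in\cO_k$.
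\item[(K2)] There is an isomorphism $\kappa:\cI\to\Z_p^\times$ such that $\kappa(\sigma_{(\beta)})=\beta$ whenever $\beta\equiv1$ modulo $\ff$ and $\beta$ is prime to $\fp$. The ray classes modulo $\ff\fp^n$ are the cosets of $\kappa^{-1}(U)$.
\item[(K3)] Let $\fa,\fb$ be coprime integral ideals, prime to $6p\ff$. The Robert function $\Psi_{\fa,\fb}(z):=\psi(z+\Omega;\fa^{-1}L,\fa^{-1}\fb^{-1}L)$ has on $\C/L$ the divisor
\[
N\fb\sum_{\rho\in\fa^{-1}L/L}(\rho-\Omega)-\sum_{\rho\in(\fa\fb)^{-1}L/L}(\rho-\Omega),
\]
and $\Psi_{\fa,\fb}\circ\eta\in\mathbf O[[X]]^\times$. The restriction to $\cI$ of $\sigma_\fa(N\fb-\sigma_\fb)\mu^\ff$, carried to $\Z_p^\times$ by $\kappa$, has transform $(\log(\Psi_{\fa,\fb}\circ\eta))^*$.
\end{itemize}

Let $\iota$ be the reduction of $\eta$. Then $(E,\iota)$ is a trivialized curve and $\mathrm{End}(E)=\cO_k$. Since $\cI$ is open in $\cG$, there is $\ell\in\Q_p^\times$ with $\alpha(\kappa^{-1}(x))=\ell\log x$.

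Fix an ideal $\fb\neq(1)$ with a generator congruent to $1$ modulo $6p^n\ff$. Then $\sigma_\fb\in\kappa^{-1}(U)$ and $\alpha(\sigma_\fb)\neq0$. For each ray class $C$ modulo $\ff\fp^n$, fix an integral ideal $\fa_C$, prime to $6p\ff\fb$, with $\sigma_{\fa_C}^{-1}\in C$. No point of the divisor of $\Psi_{\fa_C,\fb}$ reduces to $O$, and its value at the origin is a unit. Hence it reduces to a function $\Psi_C$ on $E$, whose divisor is the reduction of the one in (K3). We define $R_C\in\cR(E)$ by
\[
R_C\,\omega=d\Psi_C/\Psi_C .
\]

\begin{lm}\label{ZC}
There is a nonzero $P_C\in\cP\cap\F_p((X))$ such that
\[
P_C\,Z_C=\int_U(1+X)^{\ell\log x}\,dm_{R_C}(x).
\]
\end{lm}

\begin{proof}
Let $\nu$ be the measure on $\Z_p^\times$ described in (K3), for $\fa=\fa_C$. The operator $\partial$ commutes with $g\mapsto g^*$. So $x\,d\nu(x)$ is the restriction to $\Z_p^\times$ of the integral measure with transform $\partial\log(\Psi_{\fa_C,\fb}\circ\eta)$. This transform reduces to $R_C\circ\iota$. As $x\equiv1$ modulo $p$ on $U$, the reduction of $\nu$ agrees with $m_{R_C}$ on $U$. Since $\sigma_{\fa_C}C=\kappa^{-1}(U)$ and $\sigma_\fb C=C$, the formula follows, with
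\[
P_C=(1+X)^{\alpha(\sigma_{\fa_C})}\bigl(N\fb-(1+X)^{\alpha(\sigma_\fb)}\bigr).\qedhere
\]
\end{proof}

\begin{pr}\label{residues}
Let $C$ run through the ray classes modulo $\ff\fp^n$, and $\beta$ through the elements of $\cO_k$ congruent to $1$ modulo $\fp^n$. The functions $R_C\circ\beta$ belong to $\cR(E)$, and no nontrivial $\F$-linear combination of them is constant.
\end{pr}

\begin{proof}
We have $\beta^*\omega=\omega$. So $\beta$ is \'etale, and $(R_C\circ\beta)\,\omega$ is the logarithmic differential of $\Psi_C\circ\beta$. This gives the first assertion. For the second, it suffices to show that the residues of these differentials, viewed as functions on $E(\F)$, are linearly independent.

Let $\A$ be the ring of finite adeles of $k$ away from $\fp$, and let $\widehat\cO$ be its maximal compact subring. The map $z\mapsto-z\Omega$ identifies $\A/\ff\widehat\cO$ with $E(\F)$. Let $\Theta:\A\to\F$ be the characteristic function of the multiplicative monoid $1+\ff\widehat\cO$. Put
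\[
J:=\A^\times/\bigl(\widehat\cO^\times\cap(1+\ff\widehat\cO)\bigr),\qquad \Theta_\tau(z):=\Theta(\tau z)\quad(\tau\in J).
\]
The condition $\Theta_{\tau'}(\tau^{-1})=1$ defines a partial order on $J$. So the matrix of these values is unitriangular on every finite subset of $J$, and the $\Theta_\tau$ are linearly independent. Their span is therefore a free $\F[J]$-module with basis $\Theta$.

Let $a_C,b\in J$ be represented by ideles which generate $\fa_C,\fb$ and have component $1$ at the primes dividing $\ff$. By (K3), the residue function of $(R_C\circ\beta)\,\omega$ is
\[
N\fb\;\Theta_{a_C\beta}-\Theta_{ba_C\beta}=(N\fb-b)\,\Theta_{a_C\beta}.
\]
As $b$ has infinite order, $\F[J]$ is free over the domain $\F[b,b^{-1}]$. Hence $N\fb-b$ is not a zero divisor, and it remains to see that the elements $a_C\beta$ of $J$ are distinct.

Suppose that $a_C\beta=a_{C'}\beta'$. Then $\beta\fa_C=\beta'\fa_{C'}$, and $\beta/\beta'$ is multiplicatively congruent to $1$ modulo $\ff$. It is also congruent to $1$ modulo $\fp^n$. Thus $C=C'$. Then $\beta/\beta'$ is a root of unity congruent to $1$ modulo $\ff$, so $\beta=\beta'$.
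\end{proof}

\section{Elliptic measures and \'etale torsion points}\label{masses}

Let $(E,\iota)$ be a trivialized curve. The transform of an elliptic measure is algebraic by definition. We show that its masses are also values of algebraic functions, taken from a finite list.

\begin{pr}\label{mass}
Let $M\geq1$ be an integer. There are points $T_t\in E^{(p^t)}(\F)$ of order $p^{t+\ord(M)}$, for $t>\ord(M)$, with the following property. Let $R\in\cR(E)$ be nonconstant, with all its poles killed by $M$. Then there are finite sets $\cF_t$ of nonconstant rational functions on $E^{(p^t)}$ such that:
\begin{enumerate}
\item the pair $(E^{(p^t)},\cF_t)$ is periodic in $t$;
\item for every $x\in\Z_p^\times$, some $\rho\in\cF_t$ is regular at $xT_t$ and satisfies
\[
m_R(x+p^t\Z_p)=\rho(xT_t).
\]
\end{enumerate}
\end{pr}

\begin{proof}
Put $q:=p^t$. Call a rational function \emph{monic} if its expansion in $X$ has leading coefficient $1$.

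For a nonzero $Q\in E[q](\F)$, let $g_Q$ be the monic function with divisor
\[
q(Q)-q(O)=\Fr_q^*\bigl((\Fr_qQ)-(O)\bigr).
\]
The isomorphism $\iota$ identifies $\ker\Fr_q$ with $\mu_q=\mathrm{Spec}\,\F[X]/(X^q)$. The series $X^q$ is invariant under translation by $\mu_q$. By (W), the series $X^qg_Q\in1+X\F[[X]]$ is therefore multiplied by a character under these translations. So it is congruent to that character modulo $X^q$. The characters of $\mu_q$ are the powers of $1+X$. By (W) again, there is a generator $Q_t$ of $E[q](\F)$ such that
\[
X^qg_{xQ_t}\equiv(1+X)^{-x}\pmod{X^q}\qquad(x\in\Z_p^\times).
\]
Let $P$ run through the poles of $R$, and let $r_P\neq0$ be the residue of $R\omega$ at $P$. Put $Q:=xQ_t$. The only pole of $g_Q$ is $O$, so (\ref{lucas}) and the residue theorem give
\begin{equation}\label{resformula}
m_R(x+q\Z_p)=\mathrm{Res}_O(g_QR\omega)=-\sum_Pr_P\,g_Q(P).
\end{equation}

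We now exchange the roles of $P$ and $Q$. Let $f_P$ be the monic function with divisor $M(P)-M(O)$. We have $Q\neq P$, because $t>\ord(M)$. The tame symbol at $O$ of two monic functions is $\pm1$. So Weil reciprocity gives
\[
g_Q(P)^M=\pm f_P(Q)^q.
\]
Apply (W) to multiplication by $M$. It provides a function $h_P$ with $h_P(z)^M=f_P(Mz)$, whose poles lie in $E[M]$. The functions $1$ and $h_P$ transform by pairwise distinct characters of the group scheme $E[M]$. Hence they are linearly independent over $\F$.

Choose $T\in E(\F)$ of $p$-power order with $MT=Q_t$, and put $T_t:=\Fr_qT$. This point does not depend on $R$, and it has the stated order. The last displayed formula becomes
\[
g_Q(P)=\zeta_P\,h_P(xT)^q=\zeta_P\,h_P^{(q)}(xT_t),
\]
where $\zeta_P^{2M}=1$ and $\zeta_P$ may depend on $x$ and $t$. Let $\cF_t$ consist of the functions $-\sum_Pr_P\zeta_Ph_P^{(q)}$, for all choices of $2M$-th roots of unity $\zeta_P$. They are nonconstant by the linear independence just noted. They are regular at $xT_t$, since $MxT_t\neq O$. Assertion 2 now follows from (\ref{resformula}). Assertion 1 holds because $E$ and the $h_P$ are defined over a finite field.
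\end{proof}

\section{Change of variable in elliptic measures}\label{change}

Let $B=y_0+p^j\Z_p$ be a ball, and let $r\geq1$. For $1\leq i\leq r$, suppose we are given:
\begin{itemize}
\item a trivialized curve $(E_i,\iota_i)$ and a nonconstant $R_i\in\cR(E_i)$;
\item elements $b_i\in\Z_p^\times$ and $s_i\in\Q_p^\times$ with $p^j/s_i\in p^2\Z_p$.
\end{itemize}
Let $k_i$ be the subfield of $\Q_p$ isomorphic to the quadratic field $\mathrm{End}(E_i)\otimes\Q$. Put
\[
x_i(y):=b_i\exp\bigl((y-y_0)/s_i\bigr)\qquad(y\in B).
\]
The map $x_i$ is injective. For $t\geq j$ it sends $y+p^t\Z_p$ onto $x_i(y)+p^{t_i}\Z_p$, where $t_i:=t-\ord(s_i)$.

\begin{pr}\label{key}
Assume that each pair $i\neq l$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $k_i\neq k_l$;
\item[(b)] $s_i\neq s_l$;
\item[(c)] $(E_i,\iota_i)=(E_l,\iota_l)$, $s_i=s_l$ and $b_i/b_l\notin k_i$.
\end{itemize}
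Then the measure $V\mapsto\sum_im_{R_i}(x_i(V))$ on $B$ is not zero.
\end{pr}

\begin{proof}
Suppose that it is zero. Let $M$ kill the poles of all the $R_i$, and apply Proposition \ref{mass} to $R_i$ at the level $t_i$. Restrict $t$ to large integers in an arithmetic progression, so that the curves $E_i':=E_i^{(p^{t_i})}$ and the corresponding finite sets of functions, say $\cF^{(i)}$, do not depend on $t$. Write $T_{i,t}\in E_i'(\F)$ for the corresponding points.

For $\rho=(\rho_i)\in\prod\cF^{(i)}$, consider the points $(z_i)\in\prod E_i'$ such that each $\rho_i$ is regular at $z_i$ and $\sum\rho_i(z_i)=0$. Let $Y_\rho$ be the Zariski closure of this set, and let $Y$ be the finite union of the $Y_\rho$. Our assumption implies that
\begin{equation}\label{inY}
\bigl(x_i(y)T_{i,t}\bigr)_i\in Y\qquad\text{for all $y\in B$ and all our $t$.}
\end{equation}

\emph{Step 1: a limit direction.} Identify each $E_i'[p^\infty](\F)$ with $\Q_p/\Z_p$. Write $T_{i,t}=p^{-t}u_{i,t}$ modulo $\Z_p$, where $u_{i,t}$ has valuation $\ord(s_i/M)$. We make identical choices for indices having the same trivialized curve and the same $s_i$. Passing to a subsequence, we may assume that $u_{i,t}\to u_i\in\Q_p^\times$ for every $i$. For $y\in B$ put
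\[
d_i(y):=u_i\,x_i(y)/s_i .
\]
For fixed $y\in B$ and $w\in\Q_p$ we have $x_i(y+p^tw)=x_i(y)(1+p^tw/s_i)+O(p^{2t})$. Hence, for all large $t$ in the subsequence,
\begin{equation}\label{taylor}
x_i(y+p^tw)\,T_{i,t}=x_i(y)\,T_{i,t}+d_i(y)\,w\qquad\text{in }\Q_p/\Z_p .
\end{equation}

The action on $p$-power torsion points maps $\mathrm{Hom}(E_l',E_i')\otimes\Q$ onto a countable subset $\Sigma_{il}$ of $\Q_p$. We claim that $y$ can be chosen so that
\begin{equation}\label{generic}
d_i(y)/d_l(y)\notin\Sigma_{il}\qquad\text{for all }i\neq l.
\end{equation}
In case (a) we have $\Sigma_{il}=\{0\}$. In case (c) we have $\Sigma_{il}=k_i$, and the quotient is $b_i/b_l$. In case (b) the quotient is an injective function of $y$, so only countably many $y$ are excluded. This proves the claim. We fix such a $y$ and write $d_i:=d_i(y)$.

\emph{Step 2: a relation on an abelian variety.} Let
\[
D:=\{(d_1w,\dots,d_rw):w\in\Q_p\}\subset\prod E_i'(\F).
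\]
This group is divisible, so its Zariski closure $A$ is an abelian subvariety. Each projection $\varphi_i:A\to E_i'$ has infinite image, hence is surjective.

The group $D$ is an increasing union of finite subgroups $D'$. For each $D'$, the closed set $\{z:z+D'\subset Y\}$ is nonempty. Indeed, by (\ref{inY}) and (\ref{taylor}), it contains $(x_i(y)T_{i,t})_i$ for large $t$. A decreasing sequence of closed sets is stationary, so there is $z=(z_i)$ with $z+D\subset Y$. Thus $z+A\subset Y$. By irreducibility, $z+A\subset Y_\rho$ for a single $\rho$.

Since the $\varphi_i$ are surjective, a dense open subset of $z+A$ avoids the poles of all the $\rho_i$. We obtain an identity of rational functions of $a\in A$:
\begin{equation}\label{onA}
\sum_i\rho_i\bigl(z_i+\varphi_i(a)\bigr)=0 .
\end{equation}

\emph{Step 3: comparison of poles.} Let $H_i$ be the reduced identity component of $\ker\varphi_i$. It has codimension one in $A$. Suppose that $H_i=H_l$ with $i\neq l$. Then $\varphi_i$ and $\varphi_l$ both factor through isogenies defined on the elliptic curve $A/H_i$. So $N\varphi_i=\lambda\circ\varphi_l$ for some integer $N\geq1$ and some isogeny $\lambda:E_l'\to E_i'$. Restricting this to $D$ contradicts (\ref{generic}). Hence the $H_i$ are distinct.

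As $\rho_i$ is nonconstant, the polar locus of the $i$-th term of (\ref{onA}) is a nonempty finite union of cosets of $H_i$. A component of the polar locus of the first term is therefore a pole of no other term. This contradicts (\ref{onA}).
\end{proof}

\section{The $p$-adic $L$ functions and their linear relations}

By \cite[\S6.1]{OV}, the measure $\mu^\ff$ is the image of $\mu^{\ff^h}$ for every $h\geq1$. So, if we replace $\ff$ by a power and increase $n$, the old series $Z_C$ become sums of the new ones over disjoint nonempty sets of classes. In this section we may thus assume that the hypotheses of section \ref{robert} hold for each field. For each field we fix the data of that section once.

\subsection{Linear independence}\label{linind}

We prove the first assertion of Theorem \ref{indep}. Suppose there is a nontrivial relation. Substituting $[s]$ for $X$, with $s\neq0$, maps $\cP^\times$ into itself. We apply Lemma \ref{ZC}, clear denominators, and expand the coefficients in the series $(1+X)^a$. This gives a nonempty finite sum
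\[
\sum_ic_i\int_U(1+X)^{a_i+s_i\log x}\,dm_{R_{C_i}}(x)=0 .
\]
Here $c_i\in\F^\times$, $a_i\in\Z_p$, and $s_i\in\Q_p^\times$ is the product of the original $s$ by the constant $\ell$ of the relevant field. The triples $(C_i,s_i,a_i)$ are distinct, a ray class being understood to remember its field.

The $i$-th integral is the transform of a measure $\nu_i$ carried by the ball $B_i:=a_i+s_ip^n\Z_p$, and $\sum c_i\nu_i=0$. Choose a small ball $B\subset B_1$ which, for each $i$, is either contained in $B_i$ or disjoint from it. Discard the indices of the second kind. For the others, and for every compact open $V\subset B$,
\[
\nu_i(V)=m_{R_{C_i}}(x_i(V)),\qquad x_i(y):=\exp\bigl((y-a_i)/s_i\bigr)\in U .
\]

Call $i$ and $l$ equivalent if they belong to the same field $k$, if $s_i=s_l$, and if the constant $x_i/x_l$ lies in $k$. Consider one equivalence class. The quotients $x_i/x_l$ lie in $k\cap U$, so their denominators are prime to $\fp$. By the Chinese remainder theorem there are $\beta_i\in\cO_k$, congruent to $1$ modulo $\fp^n$, such that the function $x:=\beta_ix_i$ does not depend on $i$. By (K1), the contribution of the class to $\sum c_i\nu_i(V)$ is
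\[
m_R(x(V)),\qquad\text{where }R:=\sum_{i\text{ in the class}}c_i\,R_{C_i}\circ\beta_i .
\]
Within the class, $\beta_i$ determines $x_i$ and hence $a_i$. So the pairs $(C_i,\beta_i)$ are distinct. By Proposition \ref{residues}, $R$ is a nonconstant element of $\cR(E)$.

Any two different classes satisfy one of the conditions (a), (b), (c) of Proposition \ref{key}. That proposition shows that $\sum c_i\nu_i$ is not zero on $B$, which is a contradiction.\hfill$\square$

\subsection{The action of Frobenius}

For a power $q$ of $p$, let $\Phi_q$ be the automorphism of $\F((X))$ which raises every coefficient to the $q$-th power. Each element of $\cP$ is fixed by some power of $\Phi_q$.

\begin{lm}\label{frob}
Given $k$, $\ff$ and $n$, there are a power $q$ of $p$ and $c\in\Z_p\setminus\{0\}$ such that $\Phi_qZ_C=(1+X)^cZ_C$ for every ray class $C$ modulo $\ff\fp^n$. The same then holds for $(q^h,hc)$, for all $h\geq1$.
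\end{lm}

\begin{proof}
Choose $q$ so that $E$, the functions $R_C$ and a local parameter at $O$ are defined over $\F_q$. In this parameter $\iota$ is a power series. Its conjugate $\Phi_q\iota$ is another isomorphism $\Gm\to\widehat E$, so $\Phi_q\iota=\iota\circ[u]$ for some $u\in\Z_p^\times$. Let $\pi\in\cO_k$ be the Frobenius endomorphism of $E/\F_q$. Then
\[
\iota\circ[\pi]=\pi\circ\iota=(\Phi_q\iota)(X^q)=\iota\circ[uq].
\]
So $u=\pi/q$. Its complex absolute value is $q^{-1/2}$, hence it is not a root of unity. Replacing $q$ by a power, we may assume that $u\in U$.

We have $\Phi_q(R_C\circ\iota)=R_C\circ\iota\circ[u]$. Thus raising the values of $m_{R_C}$ to the $q$-th power amounts to taking its image under multiplication by $u$. Lemma \ref{ZC} gives the formula, with $c=\ell\log u$. The last assertion holds because $(1+X)^c$ has coefficients in $\F_p$.
\end{proof}

We can now finish the proof of Theorem \ref{indep}. Let $f=\sum_iP_i\cdot(Z_{C_i}\circ[s_i])$ be a nonempty sum, with $P_i\in\cP^\times$ and distinct pairs $(C_i,s_i)$. If $f$ is algebraic over $\F_p((X))$, its orbit under $\Phi_p$ is finite. Then there is $q$ such that $\Phi_q$ fixes $f$ and all the $P_i$, and such that Lemma \ref{frob} holds for every field. Writing $c_i$ for the constant of the field of $C_i$, we get
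\[
0=\Phi_qf-f=\sum_iP_i\,\bigl((1+X)^{c_is_i}-1\bigr)\,(Z_{C_i}\circ[s_i]).
\]
This contradicts subsection \ref{linind}.\hfill$\square$

\section{From linear relations to coefficients}

We prove Theorem \ref{main}. Let $\phi:\cG\to\mathbf O$ be continuous. Its reduction $\bar\phi$ is constant on the ray classes modulo $\ff\fp^n$ for large $n$. The reduction of $G(\phi,X)$ is then
\begin{equation}\label{red}
\overline G(\phi)=\sum_C\bar\phi(C)\,Z_C .
\end{equation}
By Theorem \ref{indep}, it is nonzero as soon as $\bar\phi\neq0$. A nonzero continuous function can be rescaled so that the minimum of its valuation is $0$. This proves part 1. Parts 2 and 3 follow from the next proposition, with $P=1$.

\begin{pr}\label{coeff}
Let $\phi:\cG\to\mathbf O^\times$ be continuous and let $P\in\cP^\times$. Then the coefficient of $X^j$ in $P\,\overline G(\phi)$ is nonzero for all large $j$. Moreover, the measure $\nu$ with transform $\overline G(\phi)$ gives a nonzero mass to every sufficiently small ball of $\Z_p$.
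\end{pr}

\begin{proof}
By (\ref{red}) and Lemma \ref{frob}, we can choose $\Phi=\Phi_q$ fixing $P$ and the values of $\bar\phi$, and $c\neq0$, such that
\begin{equation}\label{eigen}
\Phi\,\overline G(\phi)=(1+X)^c\,\overline G(\phi).
\end{equation}
Write $c=p^ec'$ with $c'\in\Z_p^\times$, and put $Y:=X^{p^e}$. For $0\leq j<p^e$, let $\phi_j$ be the product of $\phi$ by the characteristic function of $\alpha^{-1}(j+p^e\Z_p)$. Then
\[
\overline G(\phi)=\sum_j(1+X)^jH_j,\qquad H_j:=(1+X)^{-j}\,\overline G(\phi_j)\in\F[[Y]].
\]
The functions $\bar\phi_j$ are nonzero and have disjoint supports. By (\ref{red}) and Theorem \ref{indep}, applied with a larger $n$, the $H_j$ are linearly independent over $\cP$.

Let $\cP'\subset\F((Y))$ be the field generated over $\F$ by the $(1+X)^a$ with $a\in p^e\Z_p$. The families $(X^i)$ and $(P\cdot(1+X)^j)$, with $0\leq i,j<p^e$, are two bases of $\cP$ over $\cP'$. So $P\cdot(1+X)^j=\sum_i\gamma_{ij}X^i$ for an invertible matrix $(\gamma_{ij})$ over $\cP'$. It follows that
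\[
P\,\overline G(\phi)=\sum_iX^if_i,\qquad f_i:=\sum_j\gamma_{ij}H_j\in\F((Y)).
\]
No row of the matrix is zero, so every $f_i$ is nonzero.

By (\ref{eigen}) we have $\Phi f_i=(1+Y)^{c'}f_i$. Hence, for all $h\geq0$,
\[
(\Phi-1)^hf_i=\bigl((1+Y)^{c'}-1\bigr)^hf_i .
\]
Write $f_i=\sum_{v\geq v_0}a_vY^v$ with $a_{v_0}\neq0$. Comparing the coefficients of $Y^{v_0+h}$ gives $(\Phi-1)^ha_{v_0+h}=c'^{\,h}a_{v_0}\neq0$. Thus $a_v\neq0$ for every $v\geq v_0$. This proves the first assertion.

Since $H_j\neq0$, some ball contained in $j+p^e\Z_p$ has nonzero mass for $\nu$. By additivity, for every large $t$, some coset of $p^t\Z_p$ in $j+p^e\Z_p$ has nonzero mass. Translation by $c$ permutes these cosets transitively, and (\ref{eigen}) says that $\nu(V-c)=\nu(V)^q$. So they all have nonzero mass.
\end{proof}

The factor $P$ takes care of the conductor $(1)$. Indeed, by \cite[\S6.2]{OV}, the power series of conductor $(1)$ are obtained from those of an auxiliary prime conductor by dividing by a factor whose reduction lies in $\cP^\times$. So they too have only finitely many coefficients which are not units.

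We end with some consequences of the isometry. The measures $\mu^{\ff\bar\fp^h}$, $h\geq1$, are compatible, and their limit is the two-variable Katz measure on $\Gal(k(\ff p^\infty)/k)$, cf. \cite[Chapter II, 4.14]{dS}. Complete $\alpha$ to a surjection $(\alpha,\alpha')$ of this group onto $\Z_p^2$. For a character $\chi$, write the integral of $\chi\cdot(1+X)^\alpha(1+X')^{\alpha'}$ as $\sum_{j\geq0}G_j(\chi,X)\,X'^{\,j}$.

\begin{cor}
Let $\chi$ and $\chi'$ be continuous characters of $\cG$.
\begin{enumerate}
\item We have $\mu\bigl(G(\chi,X)-G(\chi',X)\bigr)=\min_\sigma\ord\bigl(\chi(\sigma)-\chi'(\sigma)\bigr)$.
\item Every divided derivative $\frac1{j!}\frac{d^j}{dX^j}G(\chi,X)$ has $\mu$-invariant zero.
\item Every coefficient $G_j(\chi,X)$ of the two-variable series has $\mu$-invariant zero.
\end{enumerate}
\end{cor}

\begin{proof}
For assertions 1 and 2, apply part 1 of Theorem \ref{main} to $\chi-\chi'$ and to $\chi\binom{\alpha}{j}$. The series attached to the latter is $(1+X)^j$ times the divided derivative. For assertion 3, the reduction of $\chi\binom{\alpha'}{j}$ is a nonzero function which factors through $\Gal(k(\ff\bar\fp^h\fp^n)/k)$ for some $h\geq1$ and $n$. We conclude by (\ref{red}) and Theorem \ref{indep}, with $\ff\bar\fp^h$ in place of $\ff$.
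\end{proof}

\end{document}
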